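\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Proof}{\noindent{\bf Proof}\ }

\begin{document}

\title{Coderivations and Localization on a Transformation
Groupoid. The Case of Singular Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pysiak, Heller, Odrzyg\'o\'zd\'z and Sasin interpreted the
position observables of their groupoid model as coderivations.
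For a finite group acting freely, they concluded that
localization comes from space-time and never from the ``quantum
sector''. We study this question for any Lie group $G$ acting
properly on a manifold $E$, and freely on a dense subset. We show
that every derivation of the convolution algebra
$C_c^\infty(E\times G)$ is continuous, and that every
coderivation of the dual coalgebra projects onto a vector field
tangent to the strata of $M=E/G$. This field determines the
coderivation up to an inner one if and only if $M$ has no
boundary points with isotropy group $SU(2)$. Along the set of such
points there appears an infinite tower of vertical outer
coderivations, with one multiplet for each spin $k=1,2,\ldots$.
These multiplets form a complete system of invariants, and they
can be prescribed at will when the set is closed. Those with
$k\geq2$ are not produced by any vector field. In particular, we
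obtain a full classification for the Lorentz group, where the
tower never occurs, and for its spin cover, where it can.
\end{abstract}

\section{Introduction}
One of the basic methods of noncommutative geometry is to replace
a quotient space by the convolution algebra of a groupoid
\cite{Connes}. Heller, Odrzyg\'o\'zd\'z, Pysiak and Sasin
\cite{Finite} used it to build a model joining general relativity
with quantum mechanics. A group $G$ acts on a space $E$ of frames,
space-time is the quotient $M=E/G$, and the model is described by
an algebra $\cA$ of smooth functions on the groupoid
$\Gamma=E\times G$. The ``horizontal'' directions, along $M$, form
the gravity sector, and the ``vertical'' ones the quantum sector.

In \cite{Obs} the same authors proposed to regard coderivations of
a coalgebra dual to $\cA$ as position observables. For a finite
group acting freely, with $M=\bR^n$, they exhibited horizontal
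coderivations and found no vertical ones. Their coproduct on the
matrix factor of the algebra is, however, dual to the entrywise
product of matrices, and so does not see the convolution. For the
coproduct dual to the convolution, every commutator gives a
vertical coderivation. The nonlocality of the quantum sector then
becomes the following statement: {\em every vertical coderivation
is inner}. Our aim is to find out when this is true, and what
takes its place when it is false.

Several related results are known. The model was extended in
\cite{HPS} to free actions of noncompact semisimple groups. Three
families of derivations are constructed there, but derivations are
not classified. Neumaier, Pflaum, Posthuma and Tang
\cite[Theorem 3.11]{NPPT} computed the Hochschild cohomology of
the convolution algebra of a proper \'etale groupoid, which covers
non-free actions of finite groups. For isotropy groups of positive
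dimension, Pflaum, Posthuma and Tang \cite{PPT} reduced Hochschild
{\em homology} to linear actions and computed it for the circle.
Kosmeijer and Posthuma \cite{KP} constructed a map from the
deformation cohomology of a Lie groupoid to the Hochschild
cohomology of its algebra. In degree one it sends multiplicative
vector fields to derivations. Vector fields on orbit spaces were
lifted to invariant fields by Schwarz \cite{Schwarz}, and to
multiplicative fields on proper groupoids by de Melo,
Herrera-Carmona and Valencia \cite{MHV}. We know of no earlier
description of all derivations when the dimension of the orbits
varies.

In the present work, $G$ is an arbitrary Lie group whose action is
proper, and free on a dense set. Space-time may thus have
boundaries, corners and conical singularities. It turns out that
only one kind of singularity matters, namely the set $\Sigma$ of
points where the action looks transversally like that of $SU(2)$
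on the quaternions. The quantum sector is nonlocal if and only if
$\Sigma$ is empty. If $\Sigma$ is closed, the space $\Out$ of
coderivations modulo inner ones fits into an exact sequence
\[
0\longrightarrow\prod_{k\geq1}C^\infty(\Sigma,\cH_k)
\longrightarrow\Out\longrightarrow\cX(M)\longrightarrow0,
\]
where $\cH_k$ is a vector bundle of rank $2k+1$, and $\cX(M)$
consists of the vector fields tangent to the strata of $M$. If
$\Sigma$ is not closed, the vertical part of $\Out$ still embeds
in the above product and contains all sequences supported in a
common compact set. In that case we do not determine which
behaviour is allowed at the frontier of $\Sigma$.

The reduction to strata of codimension one, and the exceptional
role of the $SU(2)$ strata for {\em vector fields}, go back to
Schwarz \cite{Schwarz}. Vector fields account only for the factor
$k=1$. What is new here is the existence of the higher factors,
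and the fact that no other singularity contributes anything.

The material is arranged as follows. Section 2 fixes the notation
and lists the theorems we quote. In Section 3, we split off the
horizontal part of a coderivation and prove automatic continuity.
In Section 4, the vertical part is transferred to a linear
representation of a compact group. In Section 5, we show that
singularities of codimension at least two are removable, and in
Section 6 we compute what happens in codimension one. The main
theorem is assembled in Section 7, where we also apply it to the
finite model, the Lorentz group and $SL(2,\bC)$.

\section{Preliminaries}
Let a Lie group $G$ act smoothly and properly, to the right, on a
manifold $E$. Both are second countable. We assume throughout that
the set $E_0$ of points with trivial isotropy is dense. We put
$M=E/G$, and identify $Z=C^\infty(E)^G$ with the algebra of smooth
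functions on $M$. It contains partitions of unity subordinate to
any open cover of $M$. Functions and vector fields are complex
unless stated otherwise.

Let $\Gamma=E\times G$, and let $dg$ be a left Haar measure. The
algebra $\cA=C_c^\infty(\Gamma)$ and its action on
$P=C_c^\infty(E)$ are given by
\[
(ab)(p,g)=\int_G a(p,h)\,b(ph,h^{-1}g)\,dh,\qquad
(af)(p)=\int_G a(p,g)f(pg)\,dg .
\]
The action is faithful because $E_0$ is dense. We therefore regard
$\cA$ as an algebra of $Z$-linear operators on $P$, and call the
function $a$ the kernel of the operator. The same formula maps
$C^\infty(E)$ into $P$. For $\xi,\eta,f\in P$ we set
\[
(\eta,f)(p)=\int_G\eta(pg)f(pg)\,dg,\qquad
\omega_{\xi,\eta}(p,g)=\xi(p)\eta(pg).
\]
Then $(\eta,f)\in Z$, $\omega_{\xi,\eta}\in\cA$ by properness, and
\[
\omega_{\xi,\eta}f=\xi\cdot(\eta,f),\qquad
a\,\omega_{\xi,\eta}=\omega_{a\xi,\eta}.
\]
We fix a cut-off function $c\in C^\infty(E)$, i.e., one with
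$\int_Gc(pg)\,dg=1$ whose support is proper over $M$. Then also
$\omega_{\xi,c}\in\cA$, and $\omega_{\xi,c}1=\xi$. Replacing $1$
by a function equal to $1$ on a large compact set, we see that
$\cA P=P$.

Following \cite[Sections 4 and 6]{Obs}, we equip the space $\cA'$
of distributions on $\Gamma$ with the coproduct
$(\Delta\tau)(a\otimes b)=\tau(ab)$, whose values are bilinear
forms on $\cA$. A {\em coderivation} is a weak-$*$ continuous
linear map of $\cA'$, hence the adjoint $D^*$ of a map
$D:\cA\to\cA$, such that
\[
\Delta\circ D^*=\big((D\otimes{\rm id})^*+({\rm id}\otimes
D)^*\big)\circ\Delta .
\]
Evaluation on $a\otimes b$ shows that this is the Leibniz rule for
$D$. We shall prove that every derivation is continuous, so that
$D\mapsto D^*$ is a bijection between derivations and
coderivations.

Since $\cA$ has in general no unit, inner derivations should be
defined with the help of the algebra of {\em multipliers}
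\[
\cM=\{m\in{\rm End}(P):\ m\cA\subset\cA,\ \cA m\subset\cA\}.
\]
It contains $\cA$, the functions on $E$, and the translations
$(R_gf)(p)=f(pg)$. Multipliers are $Z$-linear because $P=\cA P$.

\begin{Definition}\rm
A derivation $D$, and with it the coderivation $D^*$, is called
{\em vertical} if $D$ is $Z$-linear, {\em inner} if
$D=[m,\cdot\,]$ with $m\in\cM$, and {\em geometric} if
$D=[Y,\cdot\,]$ with $Y$ a differential operator on $E$ of order
at most one. The $Z$-module of derivations modulo inner ones is
denoted by $\Out$.
\end{Definition}

An invariant vector field $X$ on $E$ gives a geometric derivation.
Indeed, the kernel of $[X,a]$ is $Xa$, the derivative being taken
in the variable $p$ (cf.\ \cite{HPS}). Multiplicative vector
fields on $\Gamma$ also give geometric derivations, since
transporting $a(p,g)\,dg$ by an automorphism of $\Gamma$
conjugates the operator $a$ by a diffeomorphism of $E$.

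By the slice theorem \cite{Palais}, the orbit of a point with
isotropy group $K$ has an invariant neighbourhood $V\times_KG$,
where $K$ is compact and $V$ is a real orthogonal representation
of $K$. The set $V_0$ of points of $V$ with trivial isotropy is
open and dense, so $K\subset O(V)$. We always write
\[
V=N\oplus F,\qquad F=V^K,\qquad N=F^\perp .
\]
The orbit is called a {\em boundary point} of $M$ if $N\neq0$ and
$K$ is transitive on the unit sphere of $N$. In this case
$V/K=[0,\infty)\times F$. The action on the sphere is then simply
transitive, and the only spheres which are Lie groups are $S^0$,
$S^1$ and $S^3$. Hence $N$ is $\bR$, $\bC$ or $\bH$, and $K$ is
the group of elements of norm one acting by right multiplication.
We denote by $\Sigma\subset M$ the set of boundary points with
$N=\bH$, $K=SU(2)$. It is a manifold.

The strata of $M$ are the connected components of the orbit types.
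Let $\cX(M)$ be the module of those derivations of $Z$ which
preserve the vanishing ideal of each stratum. Besides standard
tools, such as the closed graph theorem for LF-spaces, we shall
use three results.

\begin{description}
\item[(S)] For a compact Lie group $K$ and a $K$-manifold $V$,
every element of $\cX(V/K)$ is induced by a smooth invariant
vector field on $V$ \cite[Theorem 0.2]{Schwarz}.
\item[(D)] If $\delta$ is a real polynomial on $V$, the ideal
$\delta C^\infty(V)$ is closed. It consists of the functions whose
Taylor series at every point is divisible by that of $\delta$
\cite[Chapters II and VI]{Malgrange}.
\item[(KN)] Let $K_\bC\subset GL(V_\bC)$ be the complexification
of $K\subset O(V)$. If $\zeta\in V_\bC$ has minimal Hermitian norm
in its $K_\bC$-orbit, then its stabilizer in $K_\bC$ is the
complexification of its stabilizer in $K$ \cite{KN}.
\end{description}

\section{Horizontal Part of a Coderivation}
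In this section $D$ is any derivation of $\cA$; no continuity is
assumed. The first lemma adapts a classical argument with
operators of rank one (see \cite{Chernoff}).

\begin{lem}\label{spatial}\rm
There is $T\in{\rm End}(P)$, unique modulo $Z$, such that
$D=[T,\cdot\,]$. The formula $v_D(z)=[T,z]$ defines a derivation
of $Z$, and $v_D=0$ if and only if $D$ is vertical.
\end{lem}

\Proof Put $T\xi=D(\omega_{\xi,c})1$. Then
$T(a\xi)=D(a\,\omega_{\xi,c})1=D(a)\xi+aT\xi$, as required.

Suppose that $S\in{\rm End}(P)$ commutes with $\cA$. Given a
relatively compact open set $U\subset M$, choose $\eta,f\in P$
with $(\eta,f)=1$ on $U$. For $\xi$ supported over $U$ we have
$S\xi=S\omega_{\xi,\eta}f=\xi\cdot(\eta,Sf)$. Thus $S$ is the
multiplication by an element of $Z$. This gives the uniqueness. By
the Jacobi identity $[T,z]$ commutes with $\cA$, so it belongs to
$Z$. Finally, $D(za)=v_D(z)a+zD(a)$. $\Box$

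\begin{lem}\label{tangent}\rm
$v_D\in\cX(M)$.
\end{lem}

\Proof Write $v=v_D$. For $\xi,\eta,f\in P$ we compute
\begin{equation}\label{rankone}
D(\omega_{\xi,\eta})f=T\xi\cdot(\eta,f)+\xi\cdot v\big((\eta,f)\big)
-\xi\cdot(\eta,Tf).
\end{equation}
Fix $p\in E$ and take $\xi(p)=1$. If $\eta$ and $f$ vanish on the
orbit $pG$, then (\ref{rankone}) evaluated at $p$ gives
$v((\eta,f))(p)=0$.

Let now $z\in Z$ satisfy $z(p)=0$ and $dz_p=0$. Choose $\phi\in P$
such that $z_1=\int_GR_g\phi\,dg$ equals $1$ at $p$. The function
$z\phi$ vanishes to second order on the closed submanifold $pG$.
By Hadamard's lemma it is a finite sum $\sum\eta_jf_j$, with
$\eta_j,f_j\in P$ vanishing on $pG$. Hence $zz_1=\sum(\eta_j,f_j)$
and $v(z)(p)=v(zz_1)(p)=0$.

If $z$ vanishes on the stratum of $p$, then $dz_p$ is a
$K$-invariant covector which vanishes on the orbit directions and
on $F$. It is zero, since $N$ has no nonzero invariant covectors.
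Therefore $v(z)$ vanishes on the stratum. $\Box$

\medskip
Let us introduce the $Z$-module
\[
\cN=\{u\in{\rm End}_Z(P):\ [u,\cA]\subset\cA\}\supset\cM .
\]
By Lemma \ref{spatial}, $\cN/\cM$ is the module of vertical
derivations modulo inner ones. The identities
$[u,m]a=[u,ma]-m[u,a]$ and $a[u,m]=[u,am]-[u,a]m$ show that
\begin{equation}\label{ideal}
[\cN,\cM]\subset\cM .
\end{equation}
An element $u\in\cN$ is a multiplier as soon as $u\cA\subset\cA$.

\begin{Proposition}\label{horizontal}\rm
All elements of $\cN$ and all derivations of $\cA$ are continuous.
Every derivation has the form $[X+u,\cdot\,]$ with $X$ an
invariant vector field and $u\in\cN$. The map $D\mapsto v_D$ gives
an exact sequence
\[
0\longrightarrow\cN/\cM\longrightarrow\Out\longrightarrow
\cX(M)\longrightarrow0 .
\]
\end{Proposition}

\Proof Let $v\in\cX(M)$. By (S), it lifts on each slice to a
$K$-invariant vector field, which extends to a $G$-invariant field
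on $V\times_KG$. A partition of unity in $Z$ gives an invariant
lift $X$ on $E$. Together with the two lemmas, this proves the
decomposition and the exactness.

For $u\in\cN$, formula (\ref{rankone}) reads
\[
\xi\cdot(\eta,uf)=u\xi\cdot(\eta,f)-[u,\omega_{\xi,\eta}]f .
\]
Thus $f\mapsto(\eta,uf)(p)$ is continuous. The continuous
functionals $f\mapsto(\eta,f)(p)$ separate the points of $P$, so
$u$ has closed graph and is continuous. It follows that
$a\mapsto([X+u,a]f)(p)$ is continuous. The functionals
$b\mapsto(bf)(p)$ separate the points of $\cA$, and the closed
graph theorem applies again. $\Box$

\section{Reduction to a Compact Group}
It remains to compute $\cN/\cM$. A $Z$-linear operator restricts
to the part of $E$ lying over any open set $U\subset M$, and this
restriction respects $\cN$ and $\cM$. Conversely, an operator
given over $U$ can be multiplied by a function $z\in Z$ with
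compact support in $U$, and then extended by zero. We say that
$u\in\cN$ is a {\em multiplier over $U$} if $zu\in\cM$ for all
such $z$. By partitions of unity, $u\in\cM$ if and only if $u$ is
a multiplier near every point of $M$.

In this section we may therefore suppose that $E=V\times_KG$. The
subscripts $E$ and $V$ will refer to the groupoids $E\times G$ and
$V\times K$. The reduction below is of Morita type; for Hochschild
homology see \cite{PPT}.

\begin{lem}\label{average}\rm
Every $u\in\cN_V$ is congruent modulo $\cM_V$ to the
$K$-equivariant operator $\tilde u=\int_KR_kuR_k^{-1}dk$, where
$dk$ has mass one.
\end{lem}

\Proof With $D=[u,\cdot\,]$ we have
\begin{align*}
(u-\tilde u)a&=\int_K\big(D(a)-R_kD(R_k^{-1}a)\big)\,dk,\\
a(u-\tilde u)&=\int_K\big(D(aR_k)R_k^{-1}-D(a)\big)\,dk .
\end{align*}
Both integrands are continuous functions with values in $\cA_V$.
$\Box$

\begin{lem}\label{parameters}\rm
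Let $u$ be a continuous operator on $P$, and let $\Phi$ be one of
the maps $a\mapsto ua$, $a\mapsto[u,a]$. Let
$W\cong W_1\times W_2\times W_3$ be open in $\Gamma$. If
$\Phi(a)\in\cA$ for all products $a=a^1\otimes a^2\otimes a^3$
with $a^i\in C_c^\infty(W_i)$, then $\Phi(a)\in\cA$ for all
$a\in C_c^\infty(W)$.
\end{lem}

\Proof The functionals $a\mapsto(\Phi(a)f)(p)$ are continuous. By
the closed graph theorem, the trilinear map
$\Phi(a^1\otimes a^2\otimes a^3)$ is separately continuous with
values in $\cA$. Hence it is bounded on products of bounded sets.
Fourier expansion in charts represents any $a\in C_c^\infty(W)$ as
$\sum_jc_j\,a_j^1\otimes a_j^2\otimes a_j^3$, with
$\sum|c_j|<\infty$ and bounded sequences $(a^i_j)_j$. The series
$\sum_jc_j\Phi(a_j^1\otimes a_j^2\otimes a_j^3)$ converges in
$\cA$, and the above functionals identify its sum with $\Phi(a)$.
$\Box$

\medskip
A $K$-equivariant $u\in\cN_V$ induces a continuous, $Z$-linear and
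$G$-equivariant operator on $P_E$ by
\[
({\rm Ind}\,u)f\,(xg)=u\big((R_gf)|_V\big)(x),\qquad x\in V,\ g\in G.
\]

\begin{Proposition}\label{slice}\rm
Induction defines an isomorphism of $Z$-modules
$\cN_V/\cM_V\to\cN_E/\cM_E$. Its inverse sends the class of a
differential operator of order at most one to the class of an
equivariant operator of the same kind.
\end{Proposition}

\Proof Let $\lambda:O\to G$ be a local section of
$G\to K\backslash G$. In the coordinates $k\lambda(o)$ the Haar
measure has the form $dk\,d\mu(o)$. For $\psi\in C_c^\infty(O)$
define $J_\psi:P_V\to P_E$ and $Q_\psi:P_E\to P_V$ by
\[
(J_\psi f)(x\lambda(o))=\psi(o)f(x),\qquad
(Q_\psi f)(x)=\int_O\psi(o)f(x\lambda(o))\,d\mu(o).
\]
For pairs of sections $\lambda,\lambda'$, the maps
\[
(o,(x,k),o')\mapsto\big(x\lambda(o),\ \lambda(o)^{-1}k\lambda'(o')\big)
\]
identify $O\times(V\times K)\times O'$ with open sets covering
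$\Gamma$. In these coordinates $\psi\otimes b\otimes\psi'$ is the
kernel of $J_\psi bQ_{\psi'}$. Composition with $Q_\psi$ on the
left, or with $J_\psi$ on the right, integrates a kernel against
$\psi$ in the variable $o$ or $o'$, respectively. Hence
\[
J_\psi\cA_VQ_{\psi'}\subset\cA_E,\qquad
Q_\psi\cA_EJ_{\psi'}\subset\cA_V,\qquad
J_\psi Q_{\psi'}\in\cM_E .
\]
Fix $\phi$ with $\int\phi^2d\mu=1$, and put $J=J_\phi$,
$Q=Q_\phi$. Then $QJ=1$. For $b\in\cA_V$ we have
\[
[QuJ,b]=Q[u,JbQ]J,\qquad (QuJ)b=Q(uJbQ)J .
\]
Thus $u\mapsto QuJ$ defines a $Z$-linear map
$\cN_E/\cM_E\to\cN_V/\cM_V$.

Suppose that $u\in\cN_E$ and $QuJ\in\cM_V$. With
$m=J_\psi Q\in\cM_E$ we obtain from (\ref{ideal})
\[
uJ_\psi bQ_{\psi'}=[u,m]\,JbQ_{\psi'}+J_\psi(QuJ)bQ_{\psi'}\in\cA_E .
\]
Lemma \ref{parameters} gives $u\in\cM_E$, so our map is injective.

If $u\in\cN_V$ is equivariant, then
$({\rm Ind}\,u)J_\psi=J_\psi u$ and
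$Q_\psi({\rm Ind}\,u)=uQ_\psi$. Consequently
$[{\rm Ind}\,u,J_\psi bQ_{\psi'}]=J_\psi[u,b]Q_{\psi'}$, and
${\rm Ind}\,u\in\cN_E$ by Lemma \ref{parameters}. Moreover,
$Q({\rm Ind}\,u)J=u$. By Lemma \ref{average} our map is
surjective, and induction is its inverse. Both $u\mapsto QuJ$ and
averaging preserve differential operators of order at most one.
$\Box$

\section{Vertical Derivations on a Linear Slice}
In this section and the next one the groupoid is $V\times K$. By
$Z$-linearity, every $u\in\cN$ extends to $C^\infty(V)$.

Let $x\in V_0$. The projection $V_0\to V_0/K$ is a submersion.
Hence a function $f\in P$ vanishing on $xK$ is a finite sum
$\sum z_jf_j$ with $z_j\in Z$, $z_j(x)=0$, and so $(uf)(x)=0$.
There is thus a unique distribution $w_x$ on $K$ such that
\[
(uf)(x)=\langle w_x(h),f(xh)\rangle .
\]
For such families of distributions on general groupoids see
\cite{LMV}. If $\Phi\in C^\infty(V\times K)$, possibly matrix
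valued, we put $w[\Phi](x)=\langle w_x,\Phi(x,\cdot)\rangle$. A
function on $V_0$ will be called {\em regular} if it extends
smoothly to $V$.

\begin{lem}\label{kernel}\rm
Let $u\in\cN$.
\begin{enumerate}
\item If $u\in\cM$, then $w[\Phi]$ is regular for every $\Phi$.
\item If $w[\varphi]$ is regular for every
$\varphi\in C^\infty(K)$, then $\varphi\mapsto w[\varphi]$ is a
continuous map into $C^\infty(V)$, and $u\in\cM$.
\item In any case $w[1]$ is regular, and so is $w[\Phi]$ for
$\Phi$ in the ideal generated by the components of $xh-x$.
\end{enumerate}
\end{lem}

\Proof Over $V_0$ the operator $ua$ has the kernel
\begin{equation}\label{ua}
(ua)(x,g)=\langle w_x(h),a(xh,h^{-1}g)\rangle .
\end{equation}

(1) Take $a(x,g)=z(x)\Phi(xg,g^{-1})$ with $z\in Z$ of compact
support. Then $z\,w[\Phi]=(ua)(\cdot,1)$.

(2) The continuity follows from the closed graph theorem. Thus
$x\mapsto w_x$ extends to a smooth family of distributions on all
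of $V$, and (\ref{ua}) defines an element of $\cA$. It equals $ua$
because $V_0$ is dense.

(3) We have $w[1]=u1$. A linear function $\ell$ on $V$ is a
multiplier, so $[u,\ell]\in\cM$ by (\ref{ideal}). The
distributions attached to $[u,\ell]$ are $\ell(xh-x)\,w_x(h)$, and
we apply (1). $\Box$

\medskip
Let $I\subset\bR[V]^K$ be the ideal of invariant polynomials
vanishing on $V\setminus V_0$. This set is the product of $F$ and
a nowhere dense semialgebraic cone in $N$. Hence $I$ is
homogeneous. Averaging the square of a polynomial which vanishes
on the cone, we see that $I$ contains a nonzero homogeneous
polynomial depending only on the $N$-component.

\begin{lem}\label{poles}\rm
For every $\delta\in I$ there is $n$ such that
$\delta^n\cN\subset\cM$.
\end{lem}

\Proof We first show that a point $\zeta\in V_\bC$ with
$\delta(\zeta)\neq0$ has trivial stabilizer in $K_\bC$. Let
$\zeta'$ have minimal norm in the closure of its orbit. Then
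$\delta(\zeta')=\delta(\zeta)\neq0$. For $1\neq k\in K$, the
polynomial $\delta$ vanishes on the fixed space $V^k$, and so on
its complexification. Hence $k$ does not fix $\zeta'$. By (KN) the
stabilizer of $\zeta'$ is trivial. Its orbit has the largest
possible dimension, and cannot lie in the boundary of another
orbit. Therefore it contains $\zeta$.

In the coordinate ring of $V_\bC\times K_\bC$, let $\mathfrak m$
be the ideal generated by the entries of $h-1$, and
$\mathfrak b\subset\mathfrak m$ the one generated by the
components of $\zeta h-\zeta$. Consider a point $(\zeta,h)$ with
$\delta(\zeta)\neq0$. If $h\neq1$, both ideals localize to the
unit ideal. If $h=1$, the differentials of the generators of
$\mathfrak b$ span the conormal space of $V_\bC\times\{1\}$,
because the Lie algebra of the stabilizer is zero. By Nakayama's
lemma the localizations again coincide. Thus the finitely
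generated module $\mathfrak m/\mathfrak b$ is supported in
$\{\delta=0\}$, and the Nullstellensatz gives
$\delta^n\mathfrak m\subset\mathfrak b$ for some $n$.

For $\varphi\in C^\infty(K)$, the function $\varphi-\varphi(1)$ is
a combination of the entries of $h-1$ with smooth coefficients.
By Lemma \ref{kernel}(3), $\delta^nw[\varphi]$ is regular. Lemma
\ref{kernel}(2) now gives $\delta^nu\in\cM$. $\Box$

\begin{Proposition}\label{criterion}\rm
An operator $u\in\cN$ is a multiplier if and only if $w[\rho]$ is
regular for every irreducible representation $\rho$ of $K$.
\end{Proposition}

\Proof The necessity is Lemma \ref{kernel}(1). Conversely, choose
$0\neq\delta\in I$ with $\delta u\in\cM$. The map
$\varphi\mapsto\delta w[\varphi]$ is continuous from $C^\infty(K)$
to $C^\infty(V)$. It sends the matrix coefficients, which span a
dense subspace, into $\delta C^\infty(V)$. This ideal is closed by
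(D). Hence every $w[\varphi]$ is regular. $\Box$

\medskip
Let us notice that the criterion requires no estimates uniform in
$\rho$. We use it to remove the singularities of higher
codimension.

\begin{Proposition}\label{removable}\rm
Suppose that $N\neq0$ and that $K$ is not transitive on the unit
sphere of $N$. If an equivariant $u\in\cN$ is a multiplier over
$(V\setminus F)/K$, then $u\in\cM$.
\end{Proposition}

\Proof Fix $\rho$ and put $\theta=w[\rho]$. This function extends
smoothly to $V\setminus F$, and
$\theta(xk)=\rho(k)^{-1}\theta(x)\rho(k)$. Choose a nonzero
homogeneous $\delta\in I$, depending only on the $N$-component,
with $\delta u\in\cM$. Then $\Theta=\delta\theta$ is smooth on
$V$. By (D) and Proposition \ref{criterion}, it is enough to show
that $\delta$ divides the Taylor series of $\Theta$ at each point
of $F$. Translations along $F$ preserve all our assumptions, so we
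consider only the origin.

Let $\Theta_j$ be the term of degree $j$ in this Taylor series,
and let the complex polynomial $q$ be the least common denominator
of the entries of $\Theta_j/\delta$. We must prove that $q$ is
constant.

(1) {\em The polynomial $q$ has no zeros in $V\setminus F$.} Let
$x_0\in V\setminus F$. For $\tau>0$, the function
$x\mapsto\Theta(\tau x)=\tau^{\deg\delta}\delta(x)\theta(\tau x)$
is divisible by $\delta$ near $x_0$. Its $l$-jet at $x_0$ thus
lies in the finite dimensional space of $l$-jets of multiples of
$\delta$. Differentiating $j$ times in $\tau$ and letting
$\tau\to0$, we obtain the same for $\Theta_j$. Since $l$ is
arbitrary, Krull's intersection theorem shows that $\delta$
divides $\Theta_j$ in the algebraic local ring at $x_0$. Hence
$q(x_0)\neq0$.

(2) {\em The polynomial $q$ divides a power of every homogeneous
$\varepsilon\in I$.} By Lemma \ref{poles}, $\varepsilon^n\theta$
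is regular for some $n$. Comparing the Taylor series in
$\varepsilon^n\Theta=\delta\cdot(\varepsilon^n\theta)$, we see
that $\varepsilon^n\Theta_j/\delta$ is a polynomial.

(3) The span of the entries of $\Theta_j/\delta$ is stable under
$K$. Hence $K$ multiplies $q$ by a unitary character, and
$q\bar q\in\bR[V]^K$. Suppose that $q$ is not constant, and let
$\mathfrak p$ be a prime of the finitely generated domain
$\bR[V]^K$ minimal over $q\bar q$. It has height one, and by (2)
it contains $I$. But $I=\bigcap_L\mathfrak p_L$, where $L$ runs
through representatives of the finitely many conjugacy classes of
nontrivial isotropy groups, and $\mathfrak p_L$ is the prime ideal
of invariants vanishing on $V^L$. Thus
$\mathfrak p\supset\mathfrak p_L\supset I\neq0$ for some $L$,
which forces $\mathfrak p=\mathfrak p_L$. So $q$ vanishes on
$V^L$, and $V^L=F$ by (1).

We have $\bR[V]^K=\bR[N]^K\otimes\bR[F]$, and the quotient by
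$\mathfrak p$ is $\bR[F]$. Hence $\bR[N]^K$ has transcendence
degree one. Every homogeneous invariant on $N$ is then
algebraically dependent on the squared norm, and so takes finitely
many values on the unit sphere. If $\dim N\geq2$, it is constant
there. Since invariants separate orbits, $K$ is transitive on the
sphere. If $\dim N=1$, then $K=\{\pm1\}$ is transitive as well.
This contradicts the assumption. $\Box$

\section{Vertical Derivations at the Boundary}
Let now $N$ be $\bR$, $\bC$ or $\bH$, and let $K$ be its unit
sphere. From now on we write points of $V$ as $(x,y)\in N\oplus F$,
and put $t=|x|^2$. Invariant functions depend only on $(t,y)$. By
a smooth function of $(t,y)$ we mean one which is smooth up to
$t=0$.

\begin{lem}\label{harmonic}\rm
Let $Y_1,\ldots,Y_l$ be linearly independent homogeneous harmonic
polynomials on $N$. If $f=\sum_ic_i(t,y)Y_i(x)$ is regular, then
all $c_i$ are smooth.
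\end{lem}

\Proof We may assume that the $Y_i$ are orthonormal on the unit
sphere. Let $m=\deg Y_i$. The function
$\int_{|x|=1}f(rx,y)\overline{Y_i(x)}\,dx$ is smooth on
$\bR\times F$, has parity $(-1)^m$ in $r$, and equals
$r^mc_i(r^2,y)$ for $r>0$. It is divisible by $r^m$, because $Y_i$
is orthogonal to all polynomials of lower degree. Whitney's
theorem on even functions \cite{Whitney} ends the proof. $\Box$

\begin{Proposition}\label{abelian}\rm
If $N=\bR$ or $N=\bC$, then $\cN=\cM$.
\end{Proposition}

\Proof By Lemma \ref{average} we may take $u$ equivariant. Each
character $\rho$ of $K$ is the restriction of a harmonic
polynomial $Y=x^n$ or $Y=\bar x^n$ (with $n\leq1$ if $N=\bR$). We
have $uY=w[\rho]\,Y$, and $w[\rho]$ is invariant. It remains to
apply Lemma \ref{harmonic} and Proposition \ref{criterion}. $\Box$

\medskip
In the rest of this section $N=\bH=\bR\cdot SU(2)\subset M_2(\bC)$.
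The complexification of $\bH$ is $M_2(\bC)$. There $t$ becomes the
determinant, and the conjugate $\bar x$ becomes the adjugate
matrix. Let $\rho_n(x)$ be the action of $x$ on
$S^n={\rm Sym}^n\bC^2$. The $\rho_n$ give all irreducible
representations of $K$, and the entries of $\rho_n(x)$ form a
basis of the harmonic polynomials of degree $n$ on $\bH$.

Let $H_k\subset{\rm Sym}^k\mathfrak{sl}_2(\bC)$ be the span of the
powers $\nu^k$ of nilpotent matrices. This is the space of
traceless symmetric tensors, i.e., the representation of spin $k$.
For $k\leq n$, the map $\nu^k\mapsto d\rho_n(\nu)^k$ embeds $H_k$
in ${\rm End}(S^n)$, and the Clebsch--Gordan formula reads
\[
{\rm End}(S^n)=H_0\oplus H_1\oplus\cdots\oplus H_n .
\]
Let $\Pi_k(x)$ be the endomorphism of $H_k$ induced by
$\nu\mapsto\bar x\nu x$. It is homogeneous of degree $2k$, and for
$|x|=1$ it is the action of $x^{-1}$. In a suitable basis it is
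therefore $\rho_{2k}(\bar x)$. In particular, its entries are
linearly independent harmonic polynomials.

Let $u\in\cN$ be equivariant, and put $\theta_n=w[\rho_n]$.
Applying $u$ to the entries of $\rho_n$, we get
$u\rho_n=\rho_n\theta_n$. The function
$U_n=(u\rho_n)\rho_n^{-1}$ is invariant, and by Lemma
\ref{harmonic} it is a smooth function of $(t,y)$. Denoting its
component in $H_k$ by $U_{n,k}$, we obtain
\begin{equation}\label{theta}
\theta_n=\rho_n^{-1}U_n\rho_n
=\sum_{k=0}^nt^{-k}\,\Pi_k(x)\,U_{n,k}(t,y).
\end{equation}
Since $t(h-1)=\bar x(xh-x)$, the last step in the proof of Lemma
\ref{poles} shows that
\begin{equation}\label{simple}
t\,\cN\subset\cM .
\end{equation}
Thus $t\theta_n$ is regular, and $t^{1-k}U_{n,k}$ is smooth by
Lemma \ref{harmonic}. Let $s_{n,k}(y)\in H_k$ be its value at
$t=0$. Then
\begin{equation}\label{polar}
\theta_n=\frac1t\sum_{k=1}^n\Pi_k(x)\,s_{n,k}(y)
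+\mbox{a regular function},
\end{equation}
and $\theta_n$ is regular if and only if all $s_{n,k}$ vanish.

\begin{Definition}\rm
The {\em symbol} of an equivariant $u\in\cN$ is the sequence
$\sigma(u)=(\sigma_k(u))_{k\geq1}$, where
$\sigma_k(u)=s_{k,k}\in C^\infty(F,H_k)$.
\end{Definition}

\begin{lem}\label{injective}\rm
An equivariant $u\in\cN$ is a multiplier if and only if
$\sigma(u)=0$.
\end{lem}

\Proof If $u\in\cM$, all $\theta_n$ are regular, so $\sigma(u)=0$.
Conversely, let $\sigma(u)=0$. By Proposition \ref{criterion} it
suffices to show, by induction, that every $\theta_n$ is regular.
This is true for $\theta_0=w[1]$. Assume it for $\theta_n$. By
Lemma \ref{kernel}(3), the function
\[
w[(xh-x)\otimes\rho_n(h)]
=(x\otimes1)\,w[\rho_1\otimes\rho_n]-x\otimes\theta_n
\]
is regular. Restricting these operators to
$S^{n+1}\subset\bC^2\otimes S^n$, we find that
$(x\otimes1)\theta_{n+1}$ is regular.

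Fix $y$, and put
$C_k(x)=\Pi_k(x)s_{n+1,k}(y)\in{\rm End}(S^{n+1})$. Formula
(\ref{polar}) and Taylor expansion at $x=0$ show that each
homogeneous polynomial $(x\otimes1)C_k(x)$ is divisible by $t$.
Hence it vanishes at every complex matrix $x$ of rank one. For
such $x$, the kernel of $x\otimes1$ in $S^{n+1}$ is the line
$(\ker x)^{\otimes(n+1)}$. Therefore
\[
{\rm rank}\,C_k(x)\leq1 .
\]
On the other hand, each matrix $\bar x\nu x$ vanishes on $\ker x$
and has its image in $\ker x$. All of them are thus multiples of
one nilpotent matrix $\nu_0\neq0$. Hence $C_k(x)$ is a multiple of
$d\rho_{n+1}(\nu_0)^k$, which has rank $n+2-k$.

For $k\leq n$ this rank is at least two, so $C_k(x)=0$. Then $C_k$
vanishes on the irreducible quadric $\det x=0$, and is divisible
by $t$. Being harmonic, it is zero. Thus $s_{n+1,k}=0$ for
$k\leq n$, while $s_{n+1,n+1}=0$ by assumption. So $\theta_{n+1}$
is regular. $\Box$

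\medskip
For $\nu\in\mathfrak{su}(2)={\rm Im}\,\bH$, let $L_\nu$ be the
vector field with the flow $x\mapsto e^{\tau\nu}x$. We extend this
notation complex linearly in $\nu$. These fields are invariant and
tangent to the orbits, so they belong to $\cN$. We have
$L_\nu\rho_n=d\rho_n(\nu)\rho_n$.

\begin{Example}\label{tower}\rm
Let $\nu\neq0$ be nilpotent, and let $u=t^{k-1}L_\nu^k$. Since
$tL_\nu\in\cM$ by (\ref{simple}),
\[
[u,a]=\sum_{j=0}^{k-1}(tL_\nu)^j\,[L_\nu,a]\,(tL_\nu)^{k-1-j}\in\cA .
\]
Thus $u\in\cN$. Here $U_n=t^{k-1}d\rho_n(\nu)^k$, so
$\sigma_k(u)=\nu^k$ and the other components of the symbol vanish.
In particular, $[u,\cdot\,]$ is not inner.
\end{Example}

The orders of these operators are unbounded, so we cannot simply
add them up to realize an arbitrary symbol. We use finite
rotations instead.

\begin{lem}\label{surjective}\rm
Every sequence $s_k\in C^\infty(F,H_k)$, $k\geq1$, is the symbol
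of an equivariant $u\in\cN$.
\end{lem}

\Proof By Borel's lemma, there is a smooth function on
$\mathfrak{su}(2)^*\times F$, supported in the unit ball in the
first variable, with any prescribed Taylor series along
$\{0\}\times F$. Taking the Fourier transform, we obtain a smooth
family of Schwartz functions $\beta(\cdot,y)$ on
$\mathfrak{su}(2)$ such that, in
${\rm Sym}^k\mathfrak{sl}_2(\bC)$,
\[
\int\beta(\nu,y)\,\nu^k\,d\nu=k!\,s_k(y),\qquad k\geq1 .
\]
Put $(B_\nu f)(x,y)=f(e^{t\nu}x,y)$ and
\[
u=\int\beta(\nu,y)\,\frac{B_\nu-1}{t}\,d\nu .
\]
We have
$t^{-1}(B_\nu-1)f=\int_0^1(L_\nu f)(e^{\tau t\nu}x,y)\,d\tau$.
This function is smooth, its support lies in a fixed compact set,
and its derivatives grow at most polynomially in $\nu$. Hence $u$
is an operator on $P$. It is clearly $Z$-linear and equivariant.

Now $e^{t\nu}x=x\gamma$, where $\gamma=\exp(\bar x\nu x)\in K$
depends smoothly on $x$. The kernels of $B_\nu a$ and $aB_\nu$ are
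$a(e^{t\nu}x,y,\gamma^{-1}g)$ and $a(x,y,\gamma^{-1}g)$,
respectively. Therefore $[u,a]$ has the kernel
\[
\int\beta(\nu,y)\int_0^1(L_\nu a)(e^{\tau t\nu}x,y,\gamma^{-1}g)
\,d\tau\,d\nu ,
\]
which belongs to $\cA$ by the same estimates. So $u\in\cN$.
Finally,
\[
U_k=\int\beta(\nu,y)\,\frac{e^{t\,d\rho_k(\nu)}-1}{t}\,d\nu ,
\]
and the coefficient of $t^{k-1}$ in its Taylor series is $s_k$.
$\Box$

\begin{lem}\label{firstorder}\rm
If an equivariant $u\in\cN$ is a differential operator of order at
most one, then $\sigma_k(u)=0$ for all $k\geq2$.
\end{lem}

\Proof The vector field part of $u$ is invariant and tangent to
the orbits. For $t>0$ we thus have $u=c_0(t,y)+L_{\nu(t,y)}$, and
$U_n=c_0+d\rho_n(\nu)\in H_0\oplus H_1$. $\Box$

\section{Localization on a Singular Space-Time}
We return to a general $E$, and first make the symbol global. The
preimage $\tilde\Sigma\subset E$ of $\Sigma$ is a closed invariant
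submanifold of the open set $E_0\cup\tilde\Sigma$. We fix an
invariant metric on its normal bundle, and an equivariant
identification of this bundle with a neighbourhood of
$\tilde\Sigma$ \cite{Kank}. We call this neighbourhood the tube.

For $p\in\tilde\Sigma$, the skew endomorphisms of the normal space
$N_p$ which commute with the isotropy group form a three
dimensional space. If $N_p$ is identified with $\bH$, they are the
left multiplications by imaginary quaternions. These spaces
descend to a Euclidean vector bundle over $\Sigma$. Let $\cH_k$ be
the traceless part of the $k$-th symmetric power of its
complexification. The fibre of $\cH_k$ is $H_k$.

The tube is covered by sets $V\times_KG$ with $V=\bH\oplus F$,
where $F\subset\tilde\Sigma$ and each $\bH\times\{y\}$ is
identified isometrically with a normal space. Let us call an
element of $\cN$ over the tube {\em fibrewise} if it is
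$G$-equivariant and acts on each $N_p$ separately. On $V\times_KG$
these are exactly the operators ${\rm Ind}\,u$, since functions on
$F$ belong to $Z$. By Proposition \ref{slice} and a partition of
unity, every element of $\cN$ is congruent over the tube to a
fibrewise one, modulo multipliers.

The symbol of a fibrewise operator at $p$ is computed from its
action on $N_p$. Two isometric identifications of $N_p$ with $\bH$
which turn the isotropy group into right multiplications differ by
$x\mapsto\alpha x\alpha'$, with $\alpha,\alpha'\in SU(2)$. This
change conjugates $U_n$ by $\rho_n(\alpha)$, and it conjugates
left multiplications by $\alpha$. Hence the local symbols
$\sigma_k$ define a section of $\cH_k$. By Proposition \ref{slice}
and Lemma \ref{injective}, it does not depend on the fibrewise
representative. We have obtained a $Z$-linear map
\[
\sigma:\cN/\cM\longrightarrow\prod_{k\geq1}C^\infty(\Sigma,\cH_k).
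\]

\begin{theorem}\label{main}\rm
Let a Lie group $G$ act properly on $E$, and freely on a dense
subset.
\begin{enumerate}
\item The coderivations of $\cA'$ are the adjoints of all the
derivations of $\cA$. The map $D^*\mapsto v_D$ sends them onto
$\cX(M)$, and its kernel consists of the vertical coderivations.
\item A vertical coderivation is inner if and only if its symbol
vanishes.
\item Every sequence of sections $s_k\in C^\infty(\Sigma,\cH_k)$,
supported in a common subset of $\Sigma$ which is closed in $M$,
is the symbol of a vertical coderivation. In particular, if
$\Sigma$ is closed, there is an exact sequence of $Z$-modules
\[
0\longrightarrow\prod_{k\geq1}C^\infty(\Sigma,\cH_k)
\longrightarrow\Out\longrightarrow\cX(M)\longrightarrow0 .
\]
\item A vertical coderivation with $\sigma_k\neq0$ for some
$k\geq2$ is not the sum of a geometric and an inner coderivation.
\end{enumerate}
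\end{theorem}

\Proof (1) This is Proposition \ref{horizontal}.

(2) Inner coderivations have zero symbol. Conversely, let
$u\in\cN$ and $\sigma(u)=0$. Suppose that there are points of $M$
near which $u$ is not a multiplier. Choose one whose isotropy
group $K$ has the least dimension and, subject to this, the least
number of components. Let $V=N\oplus F$ be a slice there, taken as
above if the point lies in $\Sigma$. Let $u_V$ be an equivariant
operator corresponding to $u$ under Proposition \ref{slice}. The
isotropy groups on $V\setminus F$ are proper closed subgroups of
$K$. By minimality, $u_V$ is a multiplier over $(V\setminus F)/K$.

If $N=0$, then $K$ is trivial and $u_V$ is the multiplication by
the function $u_V1$. If the point is a boundary point, then $u_V$
is a multiplier by Proposition \ref{abelian} or Lemma
\ref{injective}. In all other cases it is a multiplier by
Proposition \ref{removable}. Thus $u$ is a multiplier near the
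chosen point, a contradiction.

(3) Let $C$ be the closed set containing the supports. Cover $M$
by $M\setminus C$ and by the slice neighbourhoods of the tube. On
each of the latter, Lemma \ref{surjective} and Proposition
\ref{slice} give an operator with the required symbol. On
$M\setminus C$ we take the zero operator. We glue these by a
partition of unity, using the $Z$-linearity of $\sigma$.

(4) Inner coderivations are vertical, so the geometric summand
would be vertical too, with the same symbol. This is excluded by
Proposition \ref{slice} and Lemma \ref{firstorder}. $\Box$

\begin{corollary}\label{equiv}\rm
The following conditions are equivalent.
\begin{enumerate}
\item $M$ has no boundary point with isotropy group $SU(2)$.
\item Every vertical coderivation is inner, i.e., $D^*\mapsto v_D$
is an isomorphism of $\Out$ onto $\cX(M)$.
\item Every coderivation is the sum of a geometric and an inner
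one.
\end{enumerate}
\end{corollary}

\Proof Theorem \ref{main}(2) shows that (1) implies (2), and
Proposition \ref{horizontal} that (2) implies (3). If
$\Sigma\neq\emptyset$, then $\cH_2$ has a nonzero section with
compact support. By Theorem \ref{main}(3) and (4), condition (3)
fails. $\Box$

\medskip
When $\Sigma\neq\emptyset$, multiplicative vector fields therefore
do not exhaust the derivations, even modulo multipliers. The map
of \cite{KP} is then not surjective in degree one.\footnote{The
factor $k=1$ also shows that the description of the kernel in
\cite[Theorem A]{MHV} needs an additional hypothesis. For
$0\neq\nu\in{\rm Im}\,\bH$, the invariant field $L_\nu$ induces
zero on $\bH/SU(2)$. Yet it does not come from a smooth section of
the Lie algebroid, since this section would have to be
$x\mapsto x^{-1}\nu x$. We have not used that theorem.}

\begin{corollary}\rm
If $G$ has no subgroup isomorphic to $SU(2)$, then
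$\Out\cong\cX(M)$. This applies to discrete groups, Abelian groups
and the Lorentz group. If $G=SL(2,\bC)$ or $G=SU(2)$, then
$\Sigma$ is closed, and $\Out$ is given by the exact sequence of
Theorem \ref{main}(3).
\end{corollary}

\Proof In the first case $\Sigma=\emptyset$. Every connected
compact subgroup of the Lorentz group is conjugate to a subgroup
of $SO(3)$, and so is not isomorphic to $SU(2)$. In the second
case, consider a slice $V=N\oplus F$ at a limit point of $\Sigma$.
Its group $K$ contains a copy of $SU(2)$. This copy is a maximal
compact subgroup of $G$, and hence equals $K$. The nearby points
of $\Sigma$ therefore come from $F$, and have the same normal
space $N$. So the limit point lies in $\Sigma$. $\Box$

\begin{Example}\rm
Let $G$ be finite and $E=\bR^n\times G$. This is the model of
\cite{Obs}, with compact supports in place of rapid decrease. Here
$\cA=C_c^\infty(\bR^n)\otimes M_{|G|}(\bC)$, and every
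coderivation is adjoint to $\sum_jv_j\partial_j+[m,\cdot\,]$, with
smooth functions $v_j$ and a smooth matrix function $m$. The
coderivations $(\frac1i\partial_j)^*$, which are the position
observables of \cite{Obs} in the momentum representation, form a
basis of $\Out$ over $Z$. The coproduct used in \cite{Obs} is dual
to the pointwise product on $\Gamma$. If a vertical derivation
obeys the Leibniz rule for this product too, it is a vector field
tangent to the finite fibres of $\Gamma\to M$, and vanishes. This
is the nonexistence statement of that paper.
\end{Example}

\begin{Example}\rm
Let $G=SL(2,\bC)$ and $E=(\bH\oplus\bR^3)\times_{SU(2)}G$. Then
$M=[0,\infty)\times\bR^3$ is a four dimensional space-time with
boundary $\Sigma=\bR^3$. Over the interior, $E$ is a principal
$SL(2,\bC)$-bundle, like the bundle of spin frames. The vertical
coderivations modulo inner ones form the module
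$\prod_{k\geq1}C^\infty(\bR^3,\bC^{2k+1})$. By Example
\ref{tower}, a class of spin two is induced by the second order
operator
\[
|x|^2\,(L_{\mathbf i}^2-L_{\mathbf j}^2),
\]
where $\mathbf i,\mathbf j$ are quaternion units. This
coderivation is inner over the interior of $M$, and is not inner
near any point of the boundary.
\end{Example}

In the language of \cite{Obs}, the quantum sector of the model
based on the Lorentz group remains nonlocal in the presence of all
the singularities considered here. For the spin cover it remains
nonlocal precisely when there is no quaternionic boundary.

\end{document}
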